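\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb, amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\scA}{\mathcal{A}}
\newcommand{\scB}{\mathcal{B}}
\newcommand{\scK}{\mathcal{K}}
\DeclareMathOperator{\Gal}{Gal}

\title{A note on cancellation of positive paths in real arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Positive paths are introduced by Deligne \cite{Deligne}
to study the complement $M(\scA)$ of the complexification
of a real hyperplane arrangement $\scA$.
A positive path is a sequence of adjacent chambers.
By identifying shortest paths with the same endpoints,
one obtains a category $\Gal^+(\scA)$,
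which generalizes the positive braid monoid of Garside \cite{Garside}.
The groupoid $\Gal(\scA)$ obtained by inverting all the morphisms
is equivalent to the fundamental groupoid of $M(\scA)$
\cite{Salvetti, Paris_UC}.

Let
\begin{equation} \label{eq:rho}
 \rho : \Gal^+(\scA) \to \Gal(\scA)
\end{equation}
be the natural functor.
If $\scA$ is simplicial,
then $\rho$ is faithful and $M(\scA)$ is aspherical \cite{Deligne}.
The faithfulness allows one to reduce problems on the fundamental group
to problems on positive paths (see e.g.\ \cite{Hirano-Wemyss}),
and its analogue for Artin monoids is a theorem of Paris \cite{Paris_AM}.
Deligne's approach rests on a normal form for positive paths,
whose existence is called {\em property D} in \cite{Paris_UC}.
Delucchi \cite{Delucchi} shows that
only simplicial arrangements have this property.

The functor $\rho$ is not faithful in general.
Yoshinaga \cite[Section 5]{Yoshinaga} suggests
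that the failure is related to
the non-vanishing of $\pi_2(M(\scA))$,
in view of Saito's construction of second homotopy classes
from non-cancellative monoids \cite{Saito}.
This raises the question
whether $\rho$ is faithful for every aspherical arrangement.
In this paper, we show that the answer is negative
in every rank greater than two:

\begin{thm} \label{th:aspherical}
Let $n \ge 4$, and
let $\scA$ be the arrangement in $\bR^n$ defined by
$$
 (x_1 - 2 x_2 + x_3) \prod_{1 \le i < j \le n} (x_i - x_j) = 0.
$$
Then $M(\scA)$ is aspherical, and $\rho$ is not faithful.
\end{thm}

For $n = 4$,
this is a fiber-type arrangement of seven lines in the projective plane.
The rank cannot be lowered,
since arrangements of rank at most two are simplicial.

We also determine all the subarrangements of braid arrangements
for which $\rho$ is faithful.
For a finite simple graph $G$,
let $\scA_G$ be the arrangement consisting of the hyperplanes
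$x_i = x_j$ for the edges $\{ i, j \}$ of $G$.
We write $K_5^-$ for the complete graph on five vertices
with one edge removed.

\begin{thm} \label{th:graphic}
For a finite simple graph $G$, the following are equivalent:
\begin{itemize}
 \item
The functor $\rho$ is faithful for $\scA_G$.
 \item
No induced subgraph of $G$ is $K_5^-$
or a cycle of length at least four.
 \item
$G$ is obtained from complete graphs
by successively gluing along complete subgraphs
with at most two vertices.
\end{itemize}
\end{thm}

Theorem \ref{th:graphic} implies that the faithfulness of $\rho$,
unlike property D,
does not characterize simplicial arrangements;
the union of two triangles along an edge is an example.
Since graphs without induced cycles of length at least four
give aspherical arrangements \cite{Stanley, Terao, Falk-Randell},
it also implies that the faithfulness of $\rho$ is strictly stronger
than asphericity for graphic arrangements.
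We do not obtain a criterion for arbitrary arrangements,
and we do not know
whether faithfulness implies asphericity in general.
Note also that the monoids attached to line arrangements in \cite{Saito}
come from a different presentation of the fundamental group,
and are not cancellative even for the simplicial arrangement of type $A_3$.
Our results do not address the conjectures made there.

We recall basic facts on positive paths in Section \ref{sc:definitions}.
In Section \ref{sc:amalgams},
we describe positive paths in a union of two arrangements,
and show that faithfulness is preserved
by gluing along a hyperplane.
Theorem \ref{th:aspherical} is proved in Section \ref{sc:strand},
by finding two homotopic paths such that
two subarrangements block the two possible ways
to start deforming one into the other.
Theorem \ref{th:graphic} is proved in Section \ref{sc:graphic}.

\section{Arrangements and positive paths}
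 \label{sc:definitions}

An {\em arrangement} is a finite set $\scA$ of linear hyperplanes
in a finite-dimensional real vector space $V$.
A {\em chamber} is a connected component
of $V \setminus \bigcup_{H \in \scA} H$.
The arrangement is {\em simplicial}
if every chamber is a simplicial cone modulo $\bigcap_{H \in \scA} H$.

An {\em arrow} is an ordered pair of chambers
separated by exactly one hyperplane,
which the arrow is said to {\em cross}.
A {\em positive path}, or a {\em path} for short,
is a sequence of composable arrows, written from left to right.
There is a path of length zero at each chamber.
A path is {\em minimal} if it crosses no hyperplane twice.
Any two chambers are joined by a minimal path,
which crosses exactly the hyperplanes separating them.

A {\em move} is a replacement of a minimal subpath
by a minimal path with the same endpoints.
Two paths $p$ and $q$ are {\em equivalent}, written $p \sim q$,
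if they are related by a sequence of moves.
Equivalent paths cross each hyperplane the same number of times.
The category $\Gal^+(\scA)$ has chambers as objects
and equivalence classes of paths as morphisms,
and $\Gal(\scA)$ is its localization at all the morphisms.
Two paths are {\em homotopic}
if they have the same image in $\Gal(\scA)$.
These notions do not change
if $\scA$ is pulled back by a surjective linear map,
and we use the same symbol for the pull-back.

\begin{dfn}
An arrangement is {\em cancellative}
if $f p g \sim f q g$ implies $p \sim q$
for any paths $f$, $g$, $p$ and $q$.
\end{dfn}

The following lemma is a standard consequence
of the existence of the full twist
(cf.\ \cite{Garside, Deligne}):

\begin{lmm} \label{lm:ore}
The functor \eqref{eq:rho} is faithful
if and only if $\scA$ is cancellative.
\end{lmm}

\begin{proof}
The `only if' part is clear.
For a chamber $C$,
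let $\Delta_C$ be a minimal path from $C$ to $-C$,
and put $\omega_C = \Delta_C \Delta_{-C}$.
Let $e$ be an arrow from $C$ to $C'$,
and $f$ be a minimal path from $C'$ to $-C$.
Then both $e f$ and $f (-e)$ are minimal,
so that
$$
 e \Delta_{C'} \sim e f (-e) \sim \Delta_C (-e).
$$
It follows that $\omega$ commutes with every path up to equivalence.
Hence one can form a category
whose morphisms are fractions $p \omega^{-k}$,
where $p \omega^{-k} = q \omega^{-l}$ means that
$p \omega^{l+j} \sim q \omega^{k+j}$ for some $j \ge 0$.
Since $e f \Delta_{-C} \sim \omega_C$,
every morphism in this category has a right inverse,
so that it is a groupoid.
Thus homotopic paths $p$ and $q$ satisfy
$p \omega^j \sim q \omega^j$ for some $j$,
and they are equivalent if $\scA$ is cancellative.
\end{proof}

We use the following two theorems:

\begin{thm}[{Deligne \cite{Deligne}}] \label{th:Deligne}
A simplicial arrangement is cancellative.
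\end{thm}

\begin{thm}[{Salvetti \cite{Salvetti}, see also \cite{Paris_UC}}]
 \label{th:Salvetti}
Choose a point $x_C$ in each chamber $C$,
and send an arrow from $C$ to $C'$ to the curve
$$
 [0, 1] \ni \tau \mapsto
 (1 - \tau) x_C + \tau x_{C'} + \sqrt{-1} \, \tau (1 - \tau) (x_{C'} - x_C).
$$
This gives a fully faithful functor from $\Gal(\scA)$
to the fundamental groupoid of
$M(\scA) = V_{\bC} \setminus \bigcup_{H \in \scA} H_{\bC}$.
\end{thm}

Let $\scB$ be a subset of $\scA$.
Every chamber of $\scA$ is contained in a chamber of $\scB$,
and a path $p$ in $\scA$ gives a path $p|_{\scB}$ in $\scB$
by forgetting the arrows which cross hyperplanes outside $\scB$.
We call it the {\em projection} of $p$.
The projection of a minimal path is minimal,
so that a move on $p$ induces a possibly trivial move on $p|_{\scB}$.
Hence the projection preserves both equivalence and homotopy.
Under Theorem \ref{th:Salvetti},
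it corresponds to the inclusion $M(\scA) \subset M(\scB)$.

The cancellativity is inherited by localizations:

\begin{lmm} \label{lm:localization}
If $\scA$ is cancellative,
then so is $\scA_x = \{ H \in \scA \mid x \in H \}$ for any $x \in V$.
\end{lmm}

\begin{proof}
Take a ball around $x$ which meets no hyperplane outside $\scA_x$.
Each chamber of $\scA_x$ contains a unique chamber of $\scA$
meeting this ball,
and two such chambers are separated only by hyperplanes in $\scA_x$.
This gives a lift of paths from $\scA_x$ to $\scA$,
which preserves minimality and is a section of the projection.
A relation $f p g \sim f q g$ in $\scA_x$
can therefore be lifted to $\scA$, cancelled there, and projected back.
\end{proof}

\section{Amalgams of arrangements}
 \label{sc:amalgams}

\begin{dfn} \label{df:amalgam}
Let $\scA = \scA_1 \cup \scA_2$ and $\scA_0 = \scA_1 \cap \scA_2$.
We say that $\scA$ is an {\em amalgam} of $\scA_1$ and $\scA_2$
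if a chamber of $\scA_1$ and a chamber of $\scA_2$ intersect
whenever they are contained in the same chamber of $\scA_0$.
\end{dfn}

In this case, a chamber of $\scA$ is the same as
a pair of chambers of $\scA_1$ and $\scA_2$
contained in the same chamber of $\scA_0$.
Products and parallel connections (see e.g.\ \cite{Falk-Proudfoot})
are amalgams with $|\scA_0| = 0$ and $|\scA_0| = 1$ respectively.

A path in an amalgam is determined up to equivalence by its projections:

\begin{lmm} \label{lm:shuffle}
Let $\scA$ be an amalgam of $\scA_1$ and $\scA_2$,
and $p_i$ be a path in $\scA_i$ for $i = 1, 2$.
If $p_1|_{\scA_0} = p_2|_{\scA_0}$,
then there is a path in $\scA$ whose projections are $p_1$ and $p_2$,
and any two such paths are equivalent.
\end{lmm}

\begin{proof}
Cut $p_1$ and $p_2$ at the arrows crossing hyperplanes in $\scA_0$.
The $k$-th pieces of $p_1$ and $p_2$ lie in the same chamber of $\scA_0$,
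so that any shuffle of them is a path in $\scA$.
The $k$-th cutting arrows of $p_1$ and $p_2$ cross the same hyperplane,
and together they give a single arrow of $\scA$.
Hence a path with the given projections
is the same as a choice of a shuffle for each $k$.
Any two shuffles are related by exchanges of two consecutive arrows,
one crossing a hyperplane in $\scA_1 \setminus \scA_0$
and the other crossing a hyperplane in $\scA_2 \setminus \scA_0$.
Such an exchange is a move.
\end{proof}

We write $[p_1, p_2]$ for the equivalence class
given by Lemma \ref{lm:shuffle}.
If $\scA_0$ has at most one element,
then $p_1$ and $p_2$ can be deformed independently:

\begin{prp} \label{pr:gluing}
Let $\scA$ be an amalgam of cancellative arrangements $\scA_1$ and $\scA_2$.
If $|\scA_1 \cap \scA_2| \le 1$, then $\scA$ is cancellative.
\end{prp}

\begin{proof}
A path in $\scA_0$ is determined by its source and its length,
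so that a move on a path in $\scA_i$
does not change its projection to $\scA_0$.

We first show that $[p_1, p_2] = [p_1', p_2]$
if $p_1'$ is obtained from $p_1$
by replacing a minimal subpath $m$ with $m'$.
Choose the shuffles so that the arrows of $m$ are consecutive.
This is clearly possible if $m$ does not cross a hyperplane in $\scA_0$.
Otherwise $m$ contains exactly one cutting arrow,
and it suffices to put the piece of $p_1$ last
in the shuffle preceding this arrow,
and first in the shuffle following it.
The resulting subpath in $\scA$ crosses the same hyperplanes as $m$,
and hence is minimal.
The same construction for $m'$ gives a minimal path
with the same endpoints,
and the replacement of the former by the latter is the desired move.
The same holds for a move on $p_2$.

Now let $p$ and $q$ be homotopic paths in $\scA$.
Their projections $p_i$ and $q_i$ to $\scA_i$ are homotopic,
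and hence equivalent by Lemma \ref{lm:ore}.
It follows that
$$
 [p_1, p_2] = [q_1, p_2] = [q_1, q_2].
$$
Thus $p \sim q$, and Proposition \ref{pr:gluing} is proved.
\end{proof}

\section{Aspherical arrangements without cancellation}
 \label{sc:strand}

Let $H_{ij}$ be the hyperplane $x_i = x_j$, and put
$$
 \scK_3 = \{ H_{12}, H_{13}, H_{23} \}, \qquad
 \scK_4 = \scK_3 \cup \{ H_{14}, H_{24}, H_{34} \}.
$$
A chamber of either arrangement is a linear order on the coordinates,
and an arrow exchanges two neighbors in this order.
A path in $\scK_4$ with a given source is written as a word in $a$, $b$ and $c$,
which exchange the entries in the positions
$(1,2)$, $(2,3)$ and $(3,4)$ respectively.
Minimal paths are reduced words,
so that by Matsumoto's theorem \cite{Matsumoto},
the equivalence is generated by
$$
 a c = c a, \qquad a b a = b a b, \qquad b c b = c b c.
$$
Similarly, a path in $\scK_3$ is a word in $s$ and $t$,
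which exchange the positions $(1,2)$ and $(2,3)$,
and the only non-trivial move is $s t s \leftrightarrow t s t$.

For a path $p$ in an arrangement containing $\scK_3$,
we call the word $p|_{\scK_3}$ the {\em trace} of $p$.
The words $sts\,sts$ and $tst\,tst$ are opposite corners
of the following square of moves:
\begin{equation} \label{eq:square}
\begin{array}{ccc}
 sts\,sts & \longleftrightarrow & tst\,sts \\[1mm]
 \updownarrow & & \updownarrow \\[1mm]
 sts\,tst & \longleftrightarrow & tst\,tst.
\end{array}
\end{equation}
The word $sts\,sts$ admits no non-trivial move other than these two.

The following lemma gives a path in $\scK_4$
whose trace can go around this square in only one way:

\begin{lmm} \label{lm:key}
There are equivalent paths $P$ and $P^*$ in $\scK_4$
starting from the chamber $x_1 < x_2 < x_3 < x_4$ such that
\begin{itemize}
 \item
the traces of $P$ and $P^*$ are $sts\,sts$ and $tst\,tst$ respectively, and
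 \item
no path equivalent to $P$ has the trace $sts\,tst$.
\end{itemize}
\end{lmm}

\begin{proof}
One of the two exchanges in $a c$ involves $x_4$,
so that the relation $a c = c a$ does not change the trace.
We work modulo this relation.
Then a word is a sequence of possibly empty {\em blocks} $a^i c^j$
separated by single letters $b$.
The remaining relations can be applied exactly in the following cases:
\begin{itemize}
 \item
A block between two letters $b$ is the single letter $a$ or $c$.
 \item
The two blocks adjacent to a letter $b$
both contain $a$, or both contain $c$.
\end{itemize}
For a word $W$,
let $W^*$ be the word obtained
by reading $W$ backwards and interchanging $a$ and $c$.
This operation preserves the relations.

Table \ref{tb:class} shows seven words of length fifteen.
The third column lists all the words
obtained from each of them by applying one relation,
as one reads off from the above rule.
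Since $P_4^* = P_4$,
the equivalence class of $P = P_0$ consists
of these seven words and their images under $*$.
In particular, $P^*$ is equivalent to $P$.

\begin{table}[htbp]
\centering
$
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l|c}
 & \text{word} & \text{neighbors} & \text{trace} \\ \hline
 P_0 & a \; b \; ac \; b^2 \; ac^2 \; b^3 \; ac \; b
  & P_1 & sts\,sts \\
 P_1 & b \; a \; b \; c \; b^2 \; ac^2 \; b^3 \; ac \; b
  & P_0, \ P_2 & tst\,sts \\
 P_2 & b \; ac \; b \; c \; b \; ac^2 \; b^3 \; ac \; b
  & P_1, \ P_3, \ R_1 & tst\,sts \\
 P_3 & b \; ac \; b^2 \; c \; b \; ac \; b^3 \; ac \; b
  & P_2, \ P_4 & tst\,sts \\
 P_4 & b \; ac \; b^3 \; c \; b \; a \; b^3 \; ac \; b
  & P_3, \ P_3^* & tst\,sts \\
 R_1 & b \; ac^2 \; b \; ac^3 \; b^3 \; ac \; b
  & P_2, \ R_2 & tst\,sts \\
 R_2 & b \; c^2 \; b \; a \; b \; c^3 \; b^3 \; ac \; b
  & R_1 & tts\,tts
\end{array}
$
\medskip
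\caption{The equivalence class of $P$ up to $*$}
\label{tb:class}
\end{table}

The last column is obtained by following the order of the coordinates.
For example, $P_0$ goes as
$$
 1234 \xrightarrow{aba} 3214 \xrightarrow{cb^2} 3241
 \xrightarrow{ac^2} 2341 \xrightarrow{b^3 a} 4231
 \xrightarrow{cb} 4123,
$$
where the first, the third and the last steps contribute
$sts$, $s$ and $ts$ to the trace.
All the words in the class take $x_4$ from the last position to the first.
Hence the trace of $W^*$ is obtained
by reading the trace of $W$ backwards and interchanging $s$ and $t$.
This sends the three traces in the table to
$tst\,tst$, $tst\,sts$ and $tss\,tss$ respectively,
so that $sts\,tst$ does not occur.
\end{proof}

Let $\scB$ be an arrangement containing $\scK_3$
in a space whose coordinates do not include $x_4$.
We add the coordinate $x_4$ and put
$$
 \widehat{\scB} = \scB \cup \scK_4.
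$$
This is an amalgam of $\scK_4$ and $\scB$,
since for any point in a chamber of $\scB$,
one can place $x_4$ in any position relative to $x_1$, $x_2$ and $x_3$.

A homotopy in $\widehat{\scB}$ can be detected on the two projections:

\begin{lmm} \label{lm:homotopy}
Two paths in $\widehat{\scB}$ are homotopic
if their projections to $\scK_4$ are homotopic
and their projections to $\scB$ are homotopic.
\end{lmm}

\begin{proof}
The map $M(\scK_4) \to M(\scK_3)$ forgetting $x_4$
is a fiber bundle over an aspherical space,
whose fiber $F$ is the complement of three points in $\bC$
\cite{Fadell-Neuwirth}.
Hence $\pi_1(F) \to \pi_1(M(\scK_4))$ is injective.
The map $M(\widehat{\scB}) \to M(\scB)$ is a pull-back of this bundle.

The two paths have the same endpoints,
and their difference gives an element of $\pi_1(M(\widehat{\scB}))$.
This element comes from $\pi_1(F)$,
since it is trivial in $\pi_1(M(\scB))$.
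It is also trivial in $\pi_1(M(\scK_4))$,
so that it comes from the trivial element of $\pi_1(F)$.
Now the lemma follows from Theorem \ref{th:Salvetti}.
\end{proof}

The cancellation fails
if $\scB$ blocks the other way around the square \eqref{eq:square}:

\begin{prp} \label{pr:obstruction}
Assume that there are equivalent paths $Q$ and $Q'$ in $\scB$,
starting from a chamber contained in $x_1 < x_2 < x_3$, such that
\begin{itemize}
 \item
the traces of $Q$ and $Q'$ are $sts\,sts$ and $tst\,tst$ respectively, and
 \item
no path equivalent to $Q$ has the trace $tst\,sts$.
\end{itemize}
Then $\widehat{\scB}$ is not cancellative.
\end{prp}

\begin{proof}
Take $P$ and $P^*$ as in Lemma \ref{lm:key},
and let $p$ and $p'$ be paths in $\widehat{\scB}$
representing $[P, Q]$ and $[P^*, Q']$ respectively.
They are homotopic by Lemma \ref{lm:homotopy}.

A path equivalent to $p$ has projections equivalent to $P$ and $Q$.
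The former implies that its trace is not $sts\,tst$,
and the latter implies that its trace is not $tst\,sts$.
On the other hand,
a move on a path with the trace $sts\,sts$
either preserves the trace or changes it into one of these two words.
Hence every path equivalent to $p$ has the trace $sts\,sts$.
Since $p'$ has the trace $tst\,tst$,
it is not equivalent to $p$,
and the proposition follows from Lemma \ref{lm:ore}.
\end{proof}

One can use the mirror image of $P$ as the second path:

\begin{lmm} \label{lm:K5}
The arrangement $\scA_{K_5^-}$ is not cancellative.
\end{lmm}

\begin{proof}
One has $\scA_{K_5^-} = \widehat{\scB}$
for $\scB = \scK_3 \cup \{ H_{15}, H_{25}, H_{35} \}$.
The linear map sending $(x_1, x_2, x_3, x_4)$ to $(-x_3, -x_2, -x_1, -x_4)$,
with the last coordinate of the target named $x_5$,
is an isomorphism from $\scK_4$ to $\scB$.
It sends the source of $P$ to the chamber $x_5 < x_1 < x_2 < x_3$,
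and interchanges $s$ and $t$ in the trace.
By Lemma \ref{lm:key},
the images $Q$ of $P^*$ and $Q'$ of $P$
satisfy the assumption of Proposition \ref{pr:obstruction}.
\end{proof}

A single additional hyperplane has the same effect:

\begin{lmm} \label{lm:seven}
Let $Z$ be the hyperplane $x_1 - 2 x_2 + x_3 = 0$.
Then $\scK_4 \cup \{ Z \}$ is not cancellative.
\end{lmm}

\begin{proof}
This arrangement is $\widehat{\scB}$ for $\scB = \scK_3 \cup \{ Z \}$.
The arrangement $\scB$ has rank two,
and its eight chambers form a cycle,
along which one crosses $H_{12}$, $H_{13}$, $H_{23}$ and $Z$
twice in this order.
A non-trivial move replaces four consecutive steps in one direction
with four steps in the other direction.

Consider the following paths
starting from the chamber $0 < x_2 - x_1 < x_3 - x_2$,
written as the sequences of hyperplanes they cross:
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|c}
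 & \text{path} & \text{trace} \\ \hline
 Q_0 & H_{12} \, H_{13} \, H_{23} \, Z \, H_{12} \, H_{13} \, H_{23}
  & sts\,tst \\
 Q_1 & (Z \, H_{23} \, H_{13} \, H_{12}) \, H_{12} \, H_{13} \, H_{23}
  & tst\,tst \\
 Q_2 & H_{12} \, (H_{12} \, Z \, H_{23} \, H_{13}) \, H_{13} \, H_{23}
  & sst\,sst \\
 Q_3 & H_{12} \, H_{13} \, (H_{13} \, H_{12} \, Z \, H_{23}) \, H_{23}
  & stt\,stt \\
 Q_4 & H_{12} \, H_{13} \, H_{23} \, (H_{23} \, H_{13} \, H_{12} \, Z)
  & sts\,sts
\end{array}
$$
The path $Q_0$ consists of seven steps in one direction,
and the four non-trivial moves on it give $Q_1, \dots, Q_4$.
In each of the latter,
the only four consecutive steps in one direction
are those in parentheses,
and the move on them gives back $Q_0$.
Hence these five paths form an equivalence class,
and Proposition \ref{pr:obstruction} applies to $Q = Q_4$ and $Q' = Q_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:aspherical}]
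The space $M(\scK_3 \cup \{ Z \}) \subset \bC^3$ is the product
of $\bC \times \bC^\times$ and a projective line minus four points,
and hence aspherical.
By forgetting the coordinates $x_n, \dots, x_4$ one at a time,
one can see that $M(\scA)$ is an iterated fiber bundle over this space
whose fibers are punctured planes.
Thus $M(\scA)$ is aspherical.

Take a point $x$ such that $x_1 = x_2 = x_3 = x_4$
and $x_4, \dots, x_n$ are distinct.
Then $\scA_x = \scK_4 \cup \{ Z \}$,
so that $\rho$ is not faithful
by Lemmas \ref{lm:seven}, \ref{lm:localization} and \ref{lm:ore}.
\end{proof}

\section{Graphic arrangements}
 \label{sc:graphic}

A graph is {\em chordal}
if it has no induced cycle of length at least four.
Such a cycle gives a generic arrangement,
whose complement is not aspherical by Hattori \cite{Hattori}.
The failure of cancellation in this case is of the known kind
(cf.\ \cite{Saito} and \cite[Section 5]{Yoshinaga}),
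and we include a proof for completeness:

\begin{lmm} \label{lm:cycle}
If $G$ is a cycle of length $n \ge 4$,
then $\scA_G$ is not cancellative.
\end{lmm}

\begin{proof}
The only linear relation
among the forms $x_i - x_{i+1}$ for $i \in \bZ / n \bZ$
is that their sum is zero.
Hence the chambers are the non-constant sign vectors of length $n$.
Put
$$
 C = (+, +, -, -, \dots, -), \qquad
 C' = (+, +, +, -, \dots, -),
$$
and let $e$ be the arrow from $C$ to $C'$.
For $i = 1, 2$,
let $f_i$ and $f_i'$ be the loops at $C$ and $C'$ respectively
which change the $i$-th sign twice.

Two consecutive changes of different signs can be exchanged by a move
if all the four sign vectors involved are non-constant.
This gives $f_i e \sim e f_i'$ and $f_1' f_2' \sim f_2' f_1'$,
so that
$$
 f_1 f_2 e \sim f_2 f_1 e.
$$
On the other hand,
a path equivalent to $f_1 f_2$ changes only the first two signs,
which cannot be negative at the same time.
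It therefore stays in three chambers,
any two of which are joined by a unique minimal path.
Thus $f_1 f_2$ admits no non-trivial move,
and is not equivalent to $f_2 f_1$.
\end{proof}

The following lemma is a standard argument on chordal graphs:

\begin{lmm} \label{lm:separator}
Let $G$ be a chordal graph which is not complete
and has no induced $K_5^-$.
Then $G$ is the union of two proper induced subgraphs
whose intersection is a complete graph with at most two vertices.
\end{lmm}

\begin{proof}
Choose two non-adjacent vertices,
and a possibly empty set $S$ of other vertices
which separates them and is minimal with this property.
Let $D$ and $D'$ be the components of $G \setminus S$
containing the two vertices.
By minimality, every vertex in $S$ has neighbors both in $D$ and in $D'$.
The vertices in $S$ are pairwise adjacent by Dirac \cite{Dirac}.

We claim that some vertex in $D$ is adjacent to all the vertices in $S$.
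Take $v_0 \in D$ with the largest number of neighbors in $S$,
and assume that $w \in S$ is not adjacent to $v_0$.
Let $v_0, \dots, v_k$ be a shortest path in $D$
from $v_0$ to the set of neighbors of $w$.
For a neighbor $w' \in S$ of $v_0$,
let $i$ be the largest index such that $v_i$ is adjacent to $w'$.
If $i < k$, then $w', v_i, \dots, v_k, w$
is an induced cycle of length at least four.
Hence $v_k$ is adjacent to every such $w'$ as well as to $w$,
which contradicts the choice of $v_0$.

The same holds for $D'$.
If $|S| \ge 3$, then the two vertices obtained in this way
and three vertices in $S$ induce $K_5^-$.
Thus $|S| \le 2$,
and one can take the subgraph induced on $D \cup S$
and the subgraph $G \setminus D$.
\end{proof}

By combining these lemmas with Proposition \ref{pr:gluing}
and Lemma \ref{lm:K5},
one obtains the classification:

\begin{proof}[Proof of Theorem \ref{th:graphic}]
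By Lemma \ref{lm:ore},
the first condition means that $\scA_G$ is cancellative.
For an induced subgraph $G'$ of $G$,
take a point $x$ whose coordinates are zero on $G'$,
and non-zero and distinct elsewhere.
Then $(\scA_G)_x = \scA_{G'}$.
Hence the first condition implies the second
by Lemmas \ref{lm:localization}, \ref{lm:K5} and \ref{lm:cycle}.

The second condition is inherited by induced subgraphs,
and implies the third by Lemma \ref{lm:separator}
and induction on the number of vertices.

Finally, assume the third condition.
The arrangement of a complete graph is simplicial,
and hence cancellative by Theorem \ref{th:Deligne}.
Suppose that $G$ is obtained by gluing $G_1$ and $G_2$
along a complete subgraph $S$ with at most two vertices.
Take points in chambers of $\scA_{G_1}$ and $\scA_{G_2}$
whose coordinates on $S$ are in the same order.
By applying an increasing bijection of $\bR$
to all the coordinates of the second point,
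one can make the two points agree on $S$ without changing the chambers.
The coordinates of the first point on $G_1$
and those of the second point on $G_2$
then define a point in both chambers.
Thus $\scA_G$ is an amalgam of $\scA_{G_1}$ and $\scA_{G_2}$,
which have at most one hyperplane in common.
Proposition \ref{pr:gluing} and induction show that $\scA_G$ is cancellative,
and Theorem \ref{th:graphic} is proved.
\end{proof}

\end{document}
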